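# A short proof of the gradient potential estimate for linear nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuusi, Nowak and Sire bounded the gradient of solutions to nonlocal equations of order $2s>1$, with Hölder coefficients and measure data, by the Riesz potential of order $2s-1$. We give a short proof that uses no energy estimates and no regularity theory. The distance from affine functions is measured in an $L^1$-based fractional seminorm, in which the measure and the error from freezing the coefficient are handled by the same estimate. The proof also covers Dini coefficients and distributional solutions. It recovers the Sobolev and Hölder estimates for the gradient as well.

## 1. Introduction

### Setting and results

Let $n\ge2$ and $s\in(1/2,1)$. Let $\Omega\subset\mathbb R^n$ be open, with diameter at most $D<\infty$, and let $\mu$ be a finite signed measure on $\mathbb R^n$. Put
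$$K(z)=|z|^{-n-2s},\qquad w(z)=(1+|z|)^{-n-2s},$$
$$\mathcal E_A(u,\varphi)=\iint A(x,y)\,(u(x)-u(y))(\varphi(x)-\varphi(y))\,K(x-y)\,dx\,dy .$$
The coefficient $A$ is measurable, and almost everywhere it is symmetric and satisfies $\Lambda^{-1}\le A\le\Lambda$. We assume
$$|A(x+z,y+z)-A(x,y)|\le\omega(|z|)\quad\text{for }x,y\in\Omega,\ |z|<\operatorname{dist}(\{x,y\},\partial\Omega),\tag{1.1}$$
where $\omega$ is nondecreasing and $\int_0^1\omega(t)\,dt/t<\infty$. The hypothesis of [KNS] is the case $\omega(t)=\Gamma t^\alpha$.

Fix $h\in(2s-1,1)$. By a *solution* we mean a function $u\in W^{h,1}_{\rm loc}(\Omega)$ with $\int_{\mathbb R^n}|u|w<\infty$ such that
$$\mathcal E_A(u,\varphi)=\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\tag{1.2}$$
The double integral converges absolutely because $h>2s-1$. Write
$$m(x,r)=r^{2s-1-n}|\mu|(B_r(x)),\qquad I(x,R)=\int_0^R m(x,r)\,\frac{dr}r,$$
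$$T(x,R)=\frac1{R\,|B_R|}\int_{B_R(x)}|u|+R^{2s-1}\int_{\mathbb R^n\setminus B_R(x)}\frac{|u(y)|}{|x-y|^{n+2s}}\,dy .$$

**Theorem 1.** *Every solution belongs to $W^{1,1}_{\rm loc}(\Omega)$. For every Lebesgue point $x$ of $\nabla u$ and every ball $B_R(x)\subset\Omega$,*
$$|\nabla u(x)|\le C\big(T(x,R)+I(x,R)\big).$$
*The constant depends only on $n,s,h,\Lambda$ and the function $t\mapsto\omega(Dt)$.*

This contains the main theorem of Kuusi, Nowak and Sire [KNS, Theorem 1.9], which concerns SOLA (solutions obtained by limiting approximations). By definition a SOLA satisfies (1.2), lies in $W^{h,1}(\Omega)$ for all $h<s$, and agrees outside $\Omega$ with a function in $L^1(w\,dx)$. Taking $h=(3s-1)/2$ and $D=\max\{\operatorname{diam}\Omega,1\}$ gives their estimate, with the same dependence of the constant.

A few more lines give the following.

**Theorem 2.** *Let $\omega(t)=\Gamma t^\alpha$, $1\le p\le q\le\infty$ and $0<\gamma<\min\{\alpha,\,2s-1-\frac np+\frac nq\}$. Let $u$ be a solution, $B_R(x_0)\subset\Omega$, $0<\rho<1$ and $U=B_{\rho R}(x_0)$. Then for all $z\ne0$,*
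$$\|\nabla u\|_{L^q(U)}+\frac{R^\gamma}{|z|^\gamma}\|\nabla u(\cdot+z)-\nabla u\|_{L^q(U\cap(U-z))}\le CR^{\frac nq}\Big(T(x_0,R)+R^{2s-1-\frac np}\|\mu\|_{L^p(B_R(x_0))}\Big).$$
*For $p=1$ the last norm means total variation. The constant depends only on $n,s,h,\Lambda,\alpha,\Gamma,D,p,q,\gamma,\rho$.*

For $p=1$, using a slightly larger $\gamma$ and integrating in $z$, this gives the $W^{1+\gamma,q}$ estimate [KNS, Theorem 1.6]. For $q=\infty$ it gives the $C^{1,\gamma}$ estimate [KNS, Theorem 1.12], since $W^{s,2}_{\rm loc}\subset W^{h,1}_{\rm loc}$ for $h<s$.

### Previous work

Existence of SOLA and potential estimates for $u$ itself are due to Kuusi, Mingione and Sire [KMS]. To my knowledge, the only proof of the gradient potential estimate for the class (1.1) with $\omega(t)=\Gamma t^\alpha$ is that of [KNS]. It takes four results as input: local boundedness, a Cordes–Nirenberg estimate, $C^{2s}$ regularity for translation invariant operators, and a comparison estimate from [KMS]. It then runs three successive iterations:

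1. an affine approximation, giving $C^{1,\gamma}$ regularity;
2. a difference quotient bootstrap, giving differentiability under measure data;
3. a gradient excess iteration, giving the potential estimate.

Schauder estimates for such operators are also proved in [F, FMSY, FR]. Gradient potential estimates for nonlinear translation invariant equations are proved in [DKLN], by De Giorgi theory and difference quotients. Another route for linear equations is to differentiate the Green function, as in [GW] and, for the fractional Laplacian with drift, in [XZ]. That route needs both a Green function bound and an interior gradient estimate for the variable coefficient operator.

### What is new

Our proof rests on one decay inequality, Lemma 4, proved directly for the given solution. It uses none of the four inputs above, no auxiliary Dirichlet problem and no approximating sequence. Beyond textbook analysis, the only fact quoted is the classical bound (3.1) for the heat kernel of $(-\Delta)^s$.

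The idea is to work in $W^{h,1}$. Put
$$\beta=2s-h\in(0,1).$$
For $u\in W^{h,1}$, the error made by freezing the coefficient is, by its definition, a superposition of dipoles $(\delta_x-\delta_y)/|x-y|^\beta$. An explicit approximate inverse of the frozen operator maps both these dipoles and Dirac masses boundedly into $W^{h,1}$. So both the freezing error and $\mu$ are controlled by the triangle inequality.

Theorem 1 is also more general than [KNS, Theorem 1.9]. The solution need not be a limit of energy solutions. The coefficient need only satisfy a Dini condition, which answers a question in [KNS, §1.4].

Several ingredients are borrowed. Approximation by affine functions goes back to [Cam, Caf] and is used for nonlocal equations in [KNS, DMN]. Summing an excess over scales to obtain a potential follows [DM]. Localization by a cutoff appears in [DKLN, DMN]. Inverting a frozen operator and absorbing an intermediate norm by interpolation are classical devices of Schauder theory.

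### Conventions

We write $B_r=B_r(0)$. Constants $C,c>0$ depend only on the data in Theorem 1 and on any exponents that have been fixed. Subscripts indicate further dependence.

To *rescale* $B_r(x)$ to $B_1$ means to replace $u$, $A$, $\mu$ by
$$r^{-1}u(x+r\,\cdot),\qquad A(x+r\,\cdot,\,x+r\,\cdot),\qquad r^{2s-1-n}\mu(x+r\,\cdot).$$
This preserves (1.2) and the function $\omega(D\,\cdot)$. It also preserves $\nabla u$, $m$, $I$ and $T$ at corresponding points and radii. Note that $T(0,1)$ is comparable to $\int|u|w$.

## 2. The excess and the frozen coefficient

### The excess

Let
$$k(z)=\min\{1,|z|\}^\beta K(z)=\min\{|z|^{-n-h},|z|^{-n-2s}\},$$
and define the seminorm
$$[v]_{x,r}=r^{-2n-1}\int_{B_r(x)}\int_{\mathbb R^n}|v(y+z)-v(y)|\,k(z/r)\,dz\,dy,\qquad [v]_r=[v]_{0,r}.$$
It is invariant under rescaling. Let $\ell$ be affine, let $0<\theta\le1$, and let $\bar v$ be the mean of $v$ on $B_1$. Then
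$$[\ell]_{x,r}=c_0|\nabla\ell|,\qquad [v]_{x,\theta r}\le\theta^{h-n-1}[v]_{x,r},\qquad \int|v-\bar v|\,w\le C[v]_1.\tag{2.1}$$
Indeed, $c_0=|B_1|\int|z_1|k(z)\,dz$ is finite because $h<1<2s$. The second claim follows from $k(z/\theta)\le\theta^{n+h}k(z)$. The third follows from $w(y)\le Ck(x-y)$ for $x\in B_1$.

For $\overline{B_r(x)}\subset\Omega$ define the finite quantities
$$N(x,r)=[u]_{x,r},\qquad E(x,r)=\min_{\ell\text{ affine}}[u-\ell]_{x,r}\le N(x,r).$$
Fix $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and let $u_r=u*r^{-n}\chi(\cdot/r)$. By the last inequality in (2.1), for every affine $\ell$,
$$|\nabla u_r(x)-\nabla\ell|+r|\nabla^2u_r(x)|\le C[u-\ell]_{x,r}.$$
Taking $\ell=0$ or the minimizing $\ell$, and using (2.1) again, we get
$$|\nabla u_r(x)|\le CN(x,r),\qquad N(x,r)\le C\big(E(x,r)+|\nabla u_r(x)|\big),\tag{2.2}$$
$$|\nabla u_{\theta r}(x)-\nabla u_r(x)|+r|\nabla^2u_r(x)|\le C_\theta E(x,r).\tag{2.3}$$

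### Freezing

Given $B_R(x_0)\subset\Omega$, set $a(z)=A(x_0+\frac z2,x_0-\frac z2)$ for $|z|<R$, and $a(z)=1$ otherwise. By (1.1),
$$|A(\xi+\tfrac z2,\xi-\tfrac z2)-a(z)|\le\omega(|\xi-x_0|)\qquad\text{for }|z|<R,\ |\xi-x_0|<R/2 .$$
For almost every $\xi$, the function $z\mapsto A(\xi+\frac z2,\xi-\frac z2)$ is measurable and, up to a null set, even with values in $[\Lambda^{-1},\Lambda]$. Letting $\xi\to x_0$ shows that $a$ has the same properties. Taking $\xi=(x+y)/2$ and $z=x-y$ gives
$$|A(x,y)-a(x-y)|\le\bar\omega\Big(\frac{\max\{|x-x_0|,|y-x_0|\}}R\Big)\quad\text{a.e. in }\mathbb R^{2n},\tag{2.4}$$
where $\bar\omega(t)=\min\{\omega(Dt),\Lambda\}$ for $t<1/2$, and $\bar\omega(t)=\Lambda$ for $t\ge1/2$.

Define
$$\delta(\kappa)=\int_1^\infty\bar\omega(\kappa t)\,t^{-2s}\,dt\ \ge\ \bar\omega(\kappa).$$
This function is nondecreasing, and by Fubini's theorem
$$\int_0^1\delta(\kappa)\frac{d\kappa}\kappa=\int_1^\infty t^{-2s}\int_0^t\bar\omega(\tau)\frac{d\tau}\tau\,dt\le C\int_1^\infty t^{-2s}(1+\log t)\,dt<\infty.\tag{2.5}$$

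## 3. An approximate inverse of the frozen operator

For bounded, even, measurable $b\ge0$, let
$$\Psi_b(\zeta)=2\int(1-\cos\zeta\cdot z)\,b(z)K(z)\,dz.$$
By the Lévy–Khintchine formula, $e^{-\Psi_b}$ is the Fourier transform of an even probability measure $\pi_b$. Clearly $\pi_{b+b'}=\pi_b*\pi_{b'}$.

If $b$ is a positive constant, then $\Psi_b$ is a multiple of $|\zeta|^{2s}$ and $\pi_b$ is the isotropic stable density. It satisfies the classical bounds
$$c_b\,w\le\pi_b,\qquad|\nabla^j\pi_b|\le C_b\,w\quad(j=0,1,2);\tag{3.1}$$
see [BG, Theorem 2.1] and [CZ, §2.2].

Now let $a$ be even and measurable, with $\Lambda^{-1}\le a\le\Lambda$. The operator
$$L\psi(x)=\int\big(2\psi(x)-\psi(x+z)-\psi(x-z)\big)a(z)K(z)\,dz$$
has symbol $\Psi_a$. Its bilinear form is $\mathcal E_a$, where $a$ stands for $a(x-y)$.

**Lemma 3.** *There are even probability densities $P$ and $G$ on $\mathbb R^n$ such that:*

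(i) *$\varphi=P*\varphi+L(G*\varphi)$ for all $\varphi\in C_c^\infty(\mathbb R^n)$;*

(ii) *$\|G\|_{W^{h,1}(\mathbb R^n)}\le C$ and $\|G(\cdot-z)-G\|_{W^{h,1}(\mathbb R^n)}\le C|z|^\beta$;*

(iii) *$\|P\|_{C^2(\mathbb R^n)}\le C$ and $\|G*f\|_{C^{1,2s-1}(B_{1/8})}\le C\big(\|f\|_{L^1(\mathbb R^n)}+\|f\|_{L^\infty(B_{1/4})}\big)$.*

*Proof.* We first extend the upper bounds in (3.1) to $\pi_a$. Such bounds are known, and splitting off a stable factor is taken from [CZ, §2.3]. Here is a direct argument.

Let $\lambda=\Lambda^{-1}$ and $g=\pi_\lambda*\pi_{\Lambda-a}$. Since $\lambda+\Lambda-a\le\Lambda$, Fourier inversion gives $g(0)\ge\pi_\Lambda(0)$. By (3.1) and the inequality $w(x-y)\ge w(x)w(y)$,
$$g(x)\ge c\,w(x)\int w\,d\pi_{\Lambda-a}\ge c\,w(x)g(0)\ge c\,w(x).$$
As $\pi_a=\pi_\lambda*\pi_{a-\lambda}$, it follows for $j\le2$ that
$$|\nabla^j\pi_a|\le Cw*\pi_{a-\lambda}\le Cg*\pi_{a-\lambda}=C\pi_\Lambda\le Cw.$$

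Let $P_t=\pi_{t^{2s}a}$. A change of variables in $\Psi_a$ shows that $P_t(x)=t^{-n}\pi_{a(t\cdot)}(x/t)$. Since $a(t\,\cdot)$ has the same bounds as $a$,
$$|\nabla^jP_t(x)|\le Ct^{-n-j}w(x/t)\qquad(j=0,1,2).\tag{3.2}$$
Set
$$P=P_1,\qquad G=2s\int_0^1t^{2s}P_t\,\frac{dt}t.$$
Then $\Psi_a\widehat G=1-e^{-\Psi_a}=1-\widehat P$, which is (i).

For (ii) and (iii) we use the identity
$$\int_0^\infty t^\sigma\min\{1,|z|/t\}\,\frac{dt}t=C_\sigma|z|^\sigma\qquad(0<\sigma<1).\tag{3.3}$$
For $t\le1$, (3.2) and scaling give $\|P_t\|_{W^{h,1}}+t\|\nabla P_t\|_{W^{h,1}}\le Ct^{-h}$. Hence
$$\|P_t(\cdot-z)-P_t\|_{W^{h,1}}\le Ct^{-h}\min\{1,|z|/t\}.$$
Integrating these bounds in $t$, with $\sigma=\beta$ in (3.3), gives (ii).

The bound on $P$ in (iii) is contained in (3.2). Let $\|f\|_{L^1}+\|f\|_{L^\infty(B_{1/4})}=1$. For $t\le1$, the function $t^{-n}w(\cdot/t)$ is uniformly bounded in $L^1(\mathbb R^n)$ and in $L^\infty(\mathbb R^n\setminus B_{1/8})$. So (3.2) gives $|\nabla^jP_t*f|\le Ct^{-j}$ on $B_{1/8}$ for $j\le2$. Therefore, for $x,y\in B_{1/8}$,
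$$|\nabla P_t*f(x)-\nabla P_t*f(y)|\le Ct^{-1}\min\{1,|x-y|/t\}.$$
Integrating in $t$, with $\sigma=2s-1$, gives (iii). ∎

## 4. The decay inequality

**Lemma 4.** *For each $\gamma\in[0,2s-1)$ there are $\theta\in(0,1/16]$ and $C$, depending only on $n,s,h,\Lambda,\gamma$, such that for every solution, every $B_R(x_0)\subset\Omega$ and every $r<R$,*
$$E(x_0,\theta r)\le\tfrac12\theta^\gamma E(x_0,r)+C\,\delta(r/R)\,N(x_0,r)+C\,m(x_0,r).$$

*Proof.* Let $\kappa=r/R$. Freeze the coefficient in $B_R(x_0)$, and then rescale $B_r(x_0)$ to $B_1$. By (2.4),
$$|A(x,y)-a(x-y)|\le\bar\omega(\kappa\max\{|x|,|y|\}).\tag{4.1}$$
Write $E=E(0,1)$ and $N=N(0,1)$. Choose an affine $\ell$ such that $v=u-\ell$ has mean zero on $B_1$ and $[v]_1=E$. By (2.1),
$$\int|v|\,w\le CE,\qquad|\nabla\ell|\le CN.\tag{4.2}$$
We split $v$ into a part $H$ that is regular near the origin and a part $Z$ that is small.

**Step 1: the splitting.** Fix $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $\psi$ be smooth and bounded, with bounded derivatives. The product rule for $L$ reads
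$$\int\eta v\,L\psi=\mathcal E_a(v,\eta\psi)+\int f_1\psi,\tag{4.3}$$
where
$$f_1(x)=v(x)L\eta(x)-2\int(\eta(x)-\eta(y))(v(x)-v(y))\,(aK)(x-y)\,dy.$$
We have $|L\eta|\le Cw$ and $|\eta(x)-\eta(y)|K(x-y)\le Ck(x-y)$, and $\eta(x)-\eta(y)$ vanishes unless $x$ or $y$ lies in $B_1$. Hence $\|f_1\|_{L^1}\le CE$. These bounds also justify (4.3): it is an algebraic identity when $K$ is replaced by $K1_{\{|z|>\epsilon\}}$, and dominated convergence applies as $\epsilon\to0$. For $x\in B_{1/4}$,
$$f_1(x)=2\int(1-\eta(y))\,v(y)\,(aK)(x-y)\,dy,$$
so $|f_1|\le CE$ on $B_{1/4}$.

Next, $\mathcal E_a(\ell,\eta\psi)=0$, as one sees by putting $y=x+z$ and integrating first in $x$. Write $u=\tilde u+v1_{\mathbb R^n\setminus B_1}$, so that $\tilde u=u$ in $B_1$ and $\tilde u=\ell$ outside. By (1.2),
$$\mathcal E_a(v,\eta\psi)=\mathcal E_a(u,\eta\psi)=\int\eta\psi\,d\mu+\mathcal E_{a-A}(\tilde u,\eta\psi)+\int f_2\psi,\tag{4.4}$$
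where
$$f_2(x)=2\eta(x)\int_{|y|\ge1}\big(A(x,y)-a(x-y)\big)\,v(y)\,K(x-y)\,dy .$$
By (4.2), $|f_2|\le CE\eta$. Thus $f=f_1+f_2$ satisfies
$$\|f\|_{L^1(\mathbb R^n)}+\|f\|_{L^\infty(B_{1/4})}\le CE.\tag{4.5}$$

Now take $\psi=G*\varphi$ with $\varphi\in C_c^\infty(\mathbb R^n)$. By Lemma 3(i), $L\psi=\varphi-P*\varphi$. Also $\eta(x)\psi(x)=\int\Phi_x\,\varphi$, where
$$\Phi_x=\eta(x)\,G(\cdot-x)\in W^{h,1}(\mathbb R^n).$$
Since $\varphi$ is arbitrary, (4.3) and (4.4) give $v=H+Z$, with
$$H=(1-\eta)v+P*(\eta v)+G*f,$$
$$Z=\int\Phi_x\,d\mu(x)+\iint(a-A)\,(\tilde u(x)-\tilde u(y))\,(\Phi_x-\Phi_y)\,K(x-y)\,dx\,dy.$$
The next step shows that these integrals converge absolutely in $W^{h,1}(\mathbb R^n)$, which justifies the use of Fubini's theorem.

**Step 2: $Z$ is small.** By Lemma 3(ii),
$$\|\Phi_x\|_{W^{h,1}}\le C,\qquad\|\Phi_x-\Phi_y\|_{W^{h,1}}\le C\min\{1,|x-y|\}^\beta.$$
Moreover $\Phi_x=0$ for $x\notin B_{3/4}$. By symmetry and the definition of $k$,
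$$\|Z\|_{W^{h,1}}\le C|\mu|(B_1)+C\int_{B_{3/4}}\int_{\mathbb R^n}|a-A|\,|\tilde u(x)-\tilde u(y)|\,k(x-y)\,dy\,dx.$$
By (4.1), the region $|y|<1$ contributes at most $C\bar\omega(\kappa)N$. For $|y|\ge1$, the integrand is at most
$$C\bar\omega(\kappa|y|)\,\big(|v(x)|+|\nabla\ell|\big)\,|y|^{1-n-2s}.$$
By (4.2) and $E\le N$, this region contributes at most $C\delta(\kappa)N$. Since $[Z]_1\le\|Z\|_{W^{h,1}}$, (2.1) gives, for every $\theta\le1$,
$$[Z]_\theta\le C\theta^{h-n-1}\big(|\mu|(B_1)+\delta(\kappa)N\big).\tag{4.6}$$

**Step 3: $H$ is close to an affine function.** By Lemma 3(iii), (4.2) and (4.5),
$$\|H\|_{C^{1,2s-1}(B_{1/8})}+\int|H|\,w\le CE.$$
Let $\sigma$ be the midpoint of $(\gamma,2s-1)$, and let $\tilde H(x)=H(x)-H(0)-\nabla H(0)\cdot x$. Then $\int|\tilde H|w\le CE$, and $|\nabla\tilde H(x)|\le CE|x|^\sigma$ on $B_{1/8}$.

Let $\theta\le1/16$ and $x\in B_\theta$. If $x+z\in B_{1/8}$, then
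$$|\tilde H(x+z)-\tilde H(x)|\le CE\,|z|\,(\theta+|z|)^\sigma.$$
If $x+z\notin B_{1/8}$, then $k(z/\theta)\le C\theta^{n+2s}w(x+z)$. Therefore
$$[\tilde H]_\theta\le CE\,\theta^\sigma\int|z|(1+|z|)^\sigma k(z)\,dz+CE\,\theta^{2s-1}\le C_0\theta^\sigma E,\tag{4.7}$$
with $C_0$ independent of $\theta$. The integral is finite because $h<1$ and $1+\sigma<2s$.

Finally, $u-\tilde H-Z$ is affine, so $E(0,\theta)\le[\tilde H]_\theta+[Z]_\theta$. Choose $\theta$ with $C_0\theta^\sigma\le\frac12\theta^\gamma$, and add (4.6) and (4.7). ∎

## 5. Proof of Theorem 1

Fix $\gamma\in[0,2s-1)$ and the corresponding $\theta$ from Lemma 4. For Theorem 1 one may take $\gamma=0$.

**Step 1: summation over scales.** Let $B_R(x)\subset\Omega$ and $r_j=\varepsilon\theta^jR$, where $\varepsilon\le1/8$ is chosen below. Put $E_j=E(x,r_j)$, $N_j=N(x,r_j)$ and $S_J=\sum_{j=0}^JE_j$. By (2.2) and (2.3),
$$N_j\le C(N_0+S_j).$$
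The intervals $(r_j,2r_j)$ are disjoint, so
$$\sum_jm(x,r_j)\le CI(x,R),\qquad\sum_j\delta(r_j/R)\le C\int_0^{2\varepsilon}\delta(\kappa)\frac{d\kappa}\kappa.$$
Summing Lemma 4 over $j<J$ gives
$$S_J\le N_0+\tfrac12S_J+C_1(N_0+S_J)\int_0^{2\varepsilon}\delta(\kappa)\frac{d\kappa}\kappa+CI(x,R),$$
with $C_1$ independent of $\varepsilon$. By (2.5), we can fix $\varepsilon$, depending only on the data, so that $C_1\int_0^{2\varepsilon}\delta(\kappa)\,d\kappa/\kappa\le1/4$. Absorbing $S_J$ and letting $J\to\infty$ yields
$$\sup_jN(x,r_j)+\sum_jE(x,r_j)\le C\big(N(x,\varepsilon R)+I(x,R)\big).\tag{5.1}$$

**Step 2: the gradient exists.** Let $U\Subset\Omega$ be open, and let $R<\operatorname{dist}(U,\partial\Omega)$. The function $N(\cdot,\varepsilon R)$ is bounded on $U$. By Fubini's theorem,
$$\int_{\mathbb R^n}I(x,R)\,dx=CR^{2s-1}|\mu|(\mathbb R^n).\tag{5.2}$$
So (2.3) and (5.1) show that $\sum_j|\nabla u_{r_{j+1}}-\nabla u_{r_j}|\in L^1(U)$. Hence $\nabla u_{r_j}$ converges in $L^1(U)$, and $u\in W^{1,1}_{\rm loc}(\Omega)$.

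At a Lebesgue point $x$ of $\nabla u$ we have $\nabla u_r(x)\to\nabla u(x)$ as $r\to0$. By (2.2) and (5.1), for every $B_R(x)\subset\Omega$,
$$|\nabla u(x)|\le C\big(N(x,\varepsilon R)+I(x,R)\big).\tag{5.3}$$

**Step 3: replacing $N$ by $T$.** It remains to prove that, for every $B_R(x_0)\subset\Omega$,
$$N(x_0,\varepsilon R)\le C\big(T(x_0,R)+I(x_0,R)\big).\tag{5.4}$$
Rescale $B_R(x_0)$ to $B_1$, and write $T=T(0,1)$. For $B_{2r}(x)\subset B_{1/2}$ and $0<\tau\le1$, we claim that
$$N(x,r)\le C\tau^{1-h}r^{-n}\int_{B_{2r}(x)}|\nabla u|+C_\tau r^{-n-1}T.\tag{5.5}$$
To see this, split the integral defining $[u]_{x,r}$ at $|z|=\tau r$. For $|z|<\tau r$, use
$$\int_{B_r(x)}|u(y+z)-u(y)|\,dy\le|z|\int_{B_{2r}(x)}|\nabla u|.$$
For $|z|\ge\tau r$, use $k(z/r)\le C_\tau w(z/r)$. Then, for $y\in B_r(x)$, bound $\int|u(y)|w(z/r)\,dz$ by $Cr^n|u(y)|$, and bound $\int|u(y+z)|w(z/r)\,dz$ by $CT$, using $w(z/r)\le Cw(y+z)$. This proves (5.5).

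For $x\in B_{1/2}$ let $d(x)=\frac12-|x|$. Apply (5.3) with $R=d(x)$, and then (5.5) with $r=\varepsilon d(x)$. For almost every $x\in B_{1/2}$ we obtain
$$d(x)^{n+1}|\nabla u(x)|\le C\tau^{1-h}\,d(x)\int_{B_{d(x)/2}(x)}|\nabla u|+C_\tau T+CI(x,d(x)).$$
Integrate over $B_{1/2}$, and let $Q=\int_{B_{1/2}}d^{n+1}|\nabla u|$, which is finite by Step 2. If $|y-x|<d(x)/2$, then $d(x)<2d(y)$ and $|x-y|<d(y)$. Fubini's theorem, and (5.2) applied to the restriction of $\mu$ to $B_{1/2}$, therefore give
$$Q\le C\tau^{1-h}Q+C_\tau T+C|\mu|(B_{1/2}).$$
Fixing $\tau$ small, we get $Q\le C(T+|\mu|(B_{1/2}))\le C(T+I(0,1))$.

Since $d\ge1/4$ on $B_{2\varepsilon}$, (5.5) gives $N(0,\varepsilon)\le C(Q+T)$. This proves (5.4). Together with (5.3), it proves Theorem 1. ∎

## 6. Proof of Theorem 2

Rescale $B_R(x_0)$ to $B_1$, so that $U=B_\rho$, and put $M=T(0,1)+\|\mu\|_{L^p(B_1)}$. Apply Section 5, with the given $\gamma$, to the balls $B_{1-\rho}(x)$ for $x\in U$. Thus $r_j=\varepsilon\theta^j(1-\rho)$.

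By Young's convolution inequality,
$$\|m(\cdot,r)\|_{L^q(U)}\le CMr^{2s-1-\frac np+\frac nq}\le CMr^\gamma\qquad(r\le1-\rho).$$
In particular $\|I(\cdot,1-\rho)\|_{L^q(U)}\le CM$. Also $T(x,1-\rho)\le CM$ on $U$. So (5.1), (5.3) and (5.4) give
$$\|\nabla u\|_{L^q(U)}+\sup_j\|N(\cdot,r_j)\|_{L^q(U)}\le CM.\tag{6.1}$$

Since $\gamma<\alpha$, we have $\bar\omega(t)\le Ct^\gamma$ for all $t>0$. Since $\gamma<2s-1$, this gives $\delta(\kappa)\le C\kappa^\gamma$. Let $e_j=\|E(\cdot,r_j)\|_{L^q(U)}$. Taking $L^q$ norms in Lemma 4 yields
$$e_{j+1}\le\tfrac12\theta^\gamma e_j+CMr_j^\gamma.$$
As $e_0\le CM$, it follows that $e_j\le CMr_j^\gamma$. By (2.3) and telescoping,
$$\|\nabla u-\nabla u_{r_j}\|_{L^q(U)}+r_j\|\nabla^2u_{r_j}\|_{L^q(U)}\le CMr_j^\gamma.$$
If $r_{j+1}<|z|\le r_j$, then, since $U$ is convex,
$$\|\nabla u(\cdot+z)-\nabla u\|_{L^q(U\cap(U-z))}\le2\|\nabla u-\nabla u_{r_j}\|_{L^q(U)}+|z|\,\|\nabla^2u_{r_j}\|_{L^q(U)}\le CM|z|^\gamma.$$
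For $|z|>r_0$ the same bound follows from (6.1). ∎
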